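\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{nota-dfn}[thm]{Notation-Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{sub}[thm]{}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_{m}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fn}{\mathfrak{n}}
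\newcommand{\lreg}{\mathrm{lreg}}
\newcommand{\ncd}{\mathrm{ncd}}
\newcommand{\sncd}{\mathrm{sncd}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\tk}{\widetilde{k}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}

\title{Base change of minimal log regular models\\ of hyperbolic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\setcounter{section}{-1}

\begin{abstract}
Nagamachi showed that the minimal log regular model of a hyperbolic curve commutes with an extension of discrete valuation fields if the curve has log smooth reduction and the ramification index is $1$.
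We give a necessary and sufficient condition, valid for every hyperbolic curve and every extension, with arbitrary residue fields.
In residue characteristic different from $2$, it says that the wild base change conductor is multiplied by the ramification index and that each rational end of the special fiber satisfies an explicit inequality.
In residue characteristic $2$, the conductor detects log canonicity of the base change, but not log regularity.
We also prove a relative form of the criterion of Deligne and Mumford: the canonical model commutes with a given extension if and only if the identity component of the N\'eron model of the generalized Jacobian does.
For proper curves this needs a divisor of degree prime to the residue characteristic or perfect residue fields, and we show that it fails without a hypothesis.
\end{abstract}

\tableofcontents

\section{Introduction}
Let $K'/K$ be an extension of discrete valuation fields, not necessarily algebraic, of ramification index $e$.
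Write $O_{K}\subset O_{K'}$ for the valuation rings, $k\subset k'$ for the residue fields, and $p\geq0$ for their characteristic.
Let $C^{\log}=(C,D)$ be a hyperbolic curve over $K$: the curve $C$ is proper, smooth and geometrically connected of genus $g$, the divisor $D$ is \'etale of degree $r$, and $2g+r-2>0$.
Put $C'^{\log}:=(C_{K'},D_{K'})$.

Nagamachi \cite{Nag} constructed distinguished minimal log regular models $\cC^{\log}_{\lreg}$ and $\cC'^{\log}_{\lreg}$ of these two curves.
Write $\cC^{\log}_{\lreg}\times^{\log}O_{K'}$ for the base change of the first in the category of f.s.\,log schemes.
If $e=1$, its underlying scheme is the usual base change.
The central assertion of his theory is the following:

\begin{thm}[{\cite[Theorem 0.2.3]{Nag}}]
\label{known}
If $C^{\log}$ has log smooth reduction and $e=1$, then $\cC^{\log}_{\lreg}\times^{\log}O_{K'}\simeq\cC'^{\log}_{\lreg}$.
\end{thm}

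He deduced from it that the criterion of Deligne and Mumford for stable reduction \cite[Theorem (2.4)]{DM} holds over any residue field.
In this paper, we drop both hypotheses of Theorem \ref{known} and determine exactly when its conclusion holds.
The answer has two ingredients.

The first is combinatorial.
Over the strict henselization of $O_{K}$, call a component $F$ of the special fiber of $\cC_{\lreg}$ an {\em end} if it is a projective line over its field of constants $k(F)$ and meets the rest of the boundary in a single $k(F)$-rational point.
Let $m_{F}$ be its multiplicity and $-b_{F}\in\Q$ its self-intersection number over $k(F)$.
We consider the condition
\begin{itemize}
\item[(End)] $e<b_{F}\gcd(e,m_{F})$ for every end $F$.
\end{itemize}
It is automatic for $e=1$, because $b_{F}>1$.

The second comes from N\'eron models.
Let $B$ be a semi-abelian variety over $K$, and $L/K$ a finite extension over which it has semi-abelian reduction.
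Write $\cB$ and $\cB_{L}$ for the N\'eron lft-models of $B$ and $B_{L}$.
The {\em base change conductor} \cite{Ch} and its {\em wild part} \cite{HN} are
$$c(B):=\frac{1}{e_{L/K}}\length_{O_{L}}\frac{\Lie\cB_{L}}{\Lie\cB\otimes O_{L}},\qquad w(B):=\lim_{n\to\infty,\ p\nmid n}\frac{c(B_{K(n)})}{n},$$
where $K(n)$ is obtained by adjoining an $n$-th root of a uniformizer.
Let $J_{D}$ be the generalized Jacobian of $C$ with modulus $D$; for $D=\emptyset$ it is the Jacobian $J$.
Choose a nonempty \'etale divisor $\Sigma\subset C\setminus D$ and put
$$c(C^{\log}):=c(J_{D+\Sigma})-c(\Res_{\Sigma/K}\Gm),\qquad w(C^{\log}):=w(J_{D+\Sigma})-w(\Res_{\Sigma/K}\Gm).$$
By Proposition \ref{conductor}, these numbers do not depend on $\Sigma$.
They are simply $c(J_{D})$ and $w(J_{D})$, over both $K$ and $K'$, under the condition
\begin{itemize}
\item[(J)] $D\neq\emptyset$, or $C$ has a divisor whose degree is invertible in $k$, or $k$ and $k'$ are perfect.
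\end{itemize}

\begin{thm}
\label{main}
Let $C^{\log}$ and $K'/K$ be arbitrary.
\begin{enumerate}
\item
We have $\cC^{\log}_{\lreg}\times^{\log}O_{K'}\simeq\cC'^{\log}_{\lreg}$ as log schemes if and only if the left hand side is log regular and (End) holds (cf.\,Proposition \ref{ends}).
\item
We have $w(C'^{\log})\leq e\,w(C^{\log})$.
If $\cC^{\log}_{\lreg}\times^{\log}O_{K'}$ is log regular, equality holds.
If $p\neq2$, the converse is also true (cf.\,Propositions \ref{inequality} and \ref{regularity}).
\item
For every $p$, equality holds if and only if the base change to $O_{K'}$ is log canonical in the sense of Definition \ref{lcdfn} (cf.\,Proposition \ref{lc}).
\end{enumerate}
\end{thm}

If $C^{\log}$ has log smooth reduction, then $\cC^{\log}_{\lreg}$ is log smooth and all its base changes are log regular.
So assertion 1 extends Theorem \ref{known} to the exact range of ramification indices where it is true.
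Assertion 2 treats wildly ramified curves.
For all $p$, log regularity can also be tested on the special fiber (cf.\,Proposition \ref{criterion}).

\begin{cor}[cf.\,\ref{corproof}]
\label{maincor}
Suppose that $p\neq2$ and that (J) holds.
\begin{enumerate}
\item
$\cC^{\log}_{\lreg}\times^{\log}O_{K'}\simeq\cC'^{\log}_{\lreg}$ if and only if $w(J_{D,K'})=e\,w(J_{D})$ and (End) holds.
\item
If $e=1$, this is the case if and only if, for every $n$ prime to $p$, the identity component of the N\'eron model of $J_{D,K(n)}$ commutes with the extension $K'(n)/K(n)$.
\end{enumerate}
\end{cor}

The same method applies to the {\em canonical model}
$$\cC_{\can}:=\Proj\bigoplus_{n\geq0}H^{0}(X,\omega_{X/O_{K}}(\cD)^{\otimes n}),$$
where $X$ is any regular model in which the closure $\cD$ of $D$ is regular.
If $C^{\log}$ has stable reduction, $\cC_{\can}$ is the stable model.

\begin{thm}[cf.\,subsection \ref{cansubsection}]
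\label{relativeDM}
We have $c(C'^{\log})\leq e\,c(C^{\log})$, with equality if and only if $\cC_{\can}\otimes O_{K'}\simeq\cC'_{\can}$.
Under (J), this holds if and only if the identity component of the N\'eron model of $J_{D}$ commutes with the extension $K'/K$.
\end{thm}

The converse in Theorem \ref{main}.2 is false for $p=2$ (Example \ref{exampletwo}).
The last assertion of Theorem \ref{relativeDM} is false without (J) (Example \ref{exampleJ}).
The latter example has $p=2$, and we do not know whether (J) is needed for odd $p$.

These results are related to earlier work as follows.
\begin{enumerate}
\item
Several sufficient conditions were known.
For $e=1$, \cite[Proposition 3.11]{Nag} also covers separable residue extensions, and \cite[Lemma 3.9]{Nag} contains the sufficiency of the conditions of Proposition \ref{criterion} for regular models.
Log regularity of the base change of a log smooth model, or along a tame extension, follows from \cite{Ka2} (cf.\,\cite[Proposition 3.2.1]{JN}).
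Chains of rational curves under tame extensions are studied in \cite{H} and \cite{HN}.
\item
If $C'^{\log}$ has stable reduction, the last assertion of Theorem \ref{relativeDM} is the criterion of Deligne and Mumford.
For such $K'$, condition (J) is unnecessary by \cite[Corollary 0.3]{Nag}.
\item
Under (J), the two inequalities follow from the N\'eron mapping property, and the content of the theorems is the case of equality.
For algebraically closed $k$, conductors of Jacobians are computed from models in \cite{EHN1} and \cite{EHN2}.
We use the filtration of the log canonical sheaf considered in \cite{EHN1}.
Its description by the weight functions of \cite{MN}, and the use of orthogonal bases, are found in \cite{KMW}.
Graded reduction goes back to \cite{T}.
\end{enumerate}

We now outline the proof of Theorem \ref{main}.2.
The determinants of cohomology of the sheaves $O_{X}(-\cD-\lceil sX_{k}\rceil)$ have volumes, and $w(C^{\log})$ is their average over $s$, up to a constant.
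After base change, normalizing and resolving change this average by two terms.
One is the length of a higher direct image.
The other is an integral of Euler characteristics of ideals on a curve over $k$, possibly non-reduced, which is built from the graded ring of the model.
We show that these Euler characteristics are strictly negative, even after an inseparable extension of $k$, by proving that the maximal destabilizing subsheaf is graded.
Equality therefore forces both terms to vanish.
The base change of the graded ring is then seminormal.
At points where the special fiber has one branch, it is also Gorenstein and geometrically unibranch, and for $p\neq2$ this makes it regular in codimension $1$.

In section \ref{gradedsection}, we describe the graded rings of models and their base changes.
In section \ref{volumesection}, we express the conductors as volumes and prove the inequality for $w$.
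In section \ref{basechangesection}, we complete the proofs and give the examples.

\subsection{Notations and Conventions}

\begin{sub}[Base fields]
Passing to the completion of the strict henselization does not affect log regularity.
It commutes with the formation of $\cC_{\lreg}$ (\cite[Proposition 3.11.2]{Nag}), of N\'eron models (\cite[10.1/3]{BLR}), and of $\cC_{\can}$.
{\em We therefore assume from now on that $K$ and $K'$ are complete and that $k$ and $k'$ are separably closed.}
Fix uniformizers $\varpi$ and $\varpi'$, and write $\varpi=u'\varpi'^{e}$.
On all extensions of $K$, the valuation $v$ is normalized by $v(\varpi)=1$.
Euler characteristics $\chi$ of sheaves supported on a special fiber are computed with lengths over the base ring of the model.
\end{sub}

\begin{sub}[Models]
\label{models}
Models, log regular models, and regular (s.)n.c.d.\,models are as in \cite[2.1]{Nag}; we omit ``regular" in the last case.
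A {\em component} of a model $X$ is an irreducible component $E$ of $X_{k,\red}$, and $m_{E}$ is its multiplicity.
A {\em corner} of a log regular model is a point where the log structure has rank $2$.
A corner not on $\cD$ is a {\em node}.
At the other closed points, $X$ and $X_{k,\red}$ are regular.
The corners of a component are the points of its normalization above corners of $X$.
A component is an {\em end} (resp.\,a {\em link}) if its normalization is a projective line over a field $\kappa$ with exactly one corner (resp.\,two corners), all $\kappa$-rational.
These notions are unchanged by log blow-ups, whose exceptional curves are links.

We use the following results of \cite[Section 2]{Nag}.
The minimal desingularization of a log regular model is an n.c.d.\,model and is \'etale locally a log blow-up.
There is a unique n.c.d.\,model $\cC_{\ncd}$ in which no end or link is an exceptional curve of the first kind.
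Contracting all its links gives $\cC_{\lreg}$, whose minimal desingularization is $\cC_{\ncd}$.
Blowing up the points where a component of $\cC_{\ncd}$ crosses itself gives the minimal s.n.c.d.\,model $\cC_{\sncd}$.

For a normal model, put $\omega^{\log}_{X}:=\omega_{X/O_{K}}(\cD+X_{k,\red}-X_{k})$.
On an s.n.c.d.\,model, adjunction gives
\begin{equation}
\label{delta}
\delta_{E}:=\deg_{k}\omega_{X}^{\log}|_{E}=-2\chi(O_{E})+\sum_{x}[k(x):k],\qquad\sum_{E}m_{E}\delta_{E}=2g+r-2,
\end{equation}
where $x$ runs over the corners of $E$.
Thus $\delta_{E}<0$ if and only if $E$ is an end.
Also, $\delta_{E}=0$ if and only if $E$ is a link, or $E$ has arithmetic genus $0$ and a single corner, of degree $2$ over $k(E):=H^{0}(E,O_{E})$.
\end{sub}

\begin{sub}[Surfaces]
\label{vanishing}
Let $f:Y\to X$ be a morphism of models with $Y$ regular, and $\cL$ a line bundle on $Y$.
\begin{enumerate}
\item
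Suppose that there is a $\Q$-divisor $\Theta$ with coefficients in $[0,1)$ such that $\cL-K_{Y}-\Theta$ has nonnegative degree on every contracted curve.
Then $R^{1}f_{\ast}\cL=0$ (\cite[Theorem 10.4]{Ko}).
\item
If $X$ is normal, $R^{1}f_{\ast}O_{Y}=0$, and $\cL$ has degree $0$ on every contracted curve, then $\cL$ comes from $X$ (\cite[Theorem (12.1)]{Lip}).
\item
Any proper subset of the set of components of a normal model can be contracted (\cite[6.7/4]{BLR}).
\end{enumerate}
\end{sub}

\begin{sub}[Maximal destabilizing subsheaves]
\label{HNfacts}
Let $\cM\neq0$ be a pure $1$-dimensional sheaf on a polarized projective $k$-scheme.
The slope of a nonzero subsheaf is its Euler characteristic divided by its multiplicity.
There is a largest subsheaf $\cN$ of maximal slope.
The quotient $\cM/\cN$ is pure or zero, $\Hom(\cN,\cM/\cN)=0$, and the formation of $\cN$ commutes with every field extension (\cite[Section 1.3]{HL}).
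Hence, if $\chi(\cN)<0$, then every nonzero coherent subsheaf of every scalar extension of $\cM$ has $\chi<0$.
\end{sub}

\section{Graded rings of models}
\label{gradedsection}
In this section, we translate log regularity of a base change into a property of graded rings.

\subsection{Local structure}

\begin{nota-dfn}
Let $X$ be a normal model over $O_{K}$ or $O_{K'}$.
For a component $E$, put $v_{E}:=\ord_{E}/\ord_{E}(\varpi)$.
For $s\in\R$, put
$$O_{X}^{\geq s}:=O_{X}(-\lceil s\dv\varpi\rceil),\quad I_{X}^{\geq s}:=O_{X}(-\cD-\lceil s\dv\varpi\rceil),\quad\Omega_{X}^{\geq s}:=\omega_{X}^{\log}(-\lceil s\dv\varpi\rceil).$$
These consist of the sections of $O_{C}$, $O_{C}(-D)$, and $\omega_{C}(D)$ with $v_{E}\geq s$ for all $E$, orders of forms being measured in $\omega^{\log}_{X}$.
The superscript $>s$ has the analogous meaning, and $\gr$ denotes the associated graded sheaf.
Thus $\gr O_{X}$ is a reduced algebra over $\gr K=k[\varpi^{\pm1}]$, finite over $O_{X_{k,\red}}[\varpi^{\pm1}]$, and $\gr I_{X}$ is an ideal of it.
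The graded pieces are pure of dimension $1$ or zero.

For $s=i/n$ with $n>0$, a function $a$ lies in $O_{X}^{\geq s}$ if and only if $a^{n}/\varpi^{i}$ is regular.
Hence pull-back along a morphism of normal models, including one from a model over $O_{K'}$ to a model over $O_{K}$, preserves $O^{\geq s}$ and $I^{\geq s}$.
\end{nota-dfn}

At a closed point $x$ of a log regular model which is not a corner, we have $\gr O_{X,x}=O_{E,x}[t^{\pm1}]$, where $t$ is an equation of the component $E$ through $x$.

Now let $x$ be a closed point of a normal model and $A:=O_{X,x}$.
Suppose that $\Spec A$ is Zariski log regular for a boundary with two branches $B_{+}$ and $B_{-}$, that $B_{+}$ is vertical, and that $B_{+}\cup B_{-}$ contains $X_{k}\cup\cD$ near $x$.
Choose a sharp chart $P\to A$, and call the elements of $P^{\mathrm{gp}}$ {\em monomials}.
Write $\varpi=u\tau^{d}$ with $u\in A^{\ast}$ and $\tau\in P$ primitive, and complete $\tau$ to a basis $\tau,y$ of $P^{\mathrm{gp}}$.
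Put
$$\tk(x):=k(x)[\tau^{\pm1}],$$
regarded as a $\gr K$-algebra by $\varpi\mapsto u(x)\tau^{d}$.
This applies to any corner of a log regular model, after passing to an \'etale neighborhood if necessary.
The corners above $x$ in a log blow-up have the same algebra $\tk(x)$, because the residue field and $P^{\mathrm{gp}}$ do not change.

\begin{lem}
\label{local}
Put $G:=\gr A$.
\begin{enumerate}
\item
Each fractional ideal $O(-n_{+}B_{+}-n_{-}B_{-})$ of $A$ is generated by monomials.
\item
Suppose that $B_{-}$ is horizontal, and choose $y$ with $\ord_{B_{-}}y=1$.
Then $G$ is a regular domain and $G/yG=\tk(x)$.
If $B_{-}\subset\cD$, then $\gr I_{X,x}=yG$.
\item
Suppose that $B_{-}$ is vertical, and choose $y$ with $v_{B_{+}}(y)<v_{B_{-}}(y)$.
Let $y_{\pm}\in G$ be the class of $y^{\pm1}$.
Then $y_{\mp}G$ is the annihilator of $y_{\pm}$, the rings $G_{\pm}:=G/y_{\mp}G$ are regular domains, $G/(y_{+},y_{-})=\tk(x)$, and $G=G_{+}\times_{\tk(x)}G_{-}$.
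\end{enumerate}
\end{lem}

\begin{proof}
For assertion 1, we may complete $A$.
Since $P\setminus\{1\}$ generates the maximal ideal, every element is a series in monomials whose nonzero coefficients are units.
Ideals of $P$ are finitely generated, so regrouping makes it a finite sum of distinct monomials with unit coefficients.
Distinct monomials have distinct values under the rank $2$ valuation defined by $x\in B_{\pm}$.
Hence the order of the sum along $B_{\pm}$ is the least order of its terms, which proves assertion 1.

It follows that $G$ is spanned over its degree $0$ part $G^{0}$ by the elements $\tau^{i}y^{j}$ (resp.\,$\tau^{i}y_{\pm}^{j}$) with $i\in\Z$ and $j\geq0$.
The ring $G$ embeds in the product of the graded rings of the valuations $v_{E}$ on the function field, for $E\ni x$, and $y_{\pm}$ is nonzero only in the factor of $B_{\pm}$.
So the elements with $j>0$ span the ideal $\fn:=(y)$ (resp.\,$(y_{+},y_{-})$), and $\fn\cap G^{0}$ is the maximal ideal of $G^{0}$.
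Therefore $G/\fn=\tk(x)$, and homogeneous elements outside $\fn$ are units.

By Krull's intersection theorem, every nonzero homogeneous element of $G$ (resp.\,$G_{\pm}$) is a unit times a power of $y$ (resp.\,$y_{\pm}$).
So this ring embeds in the corresponding factor, and inverting that element makes it a Laurent polynomial ring over a field.
As $\tk(x)$ is regular, so is this ring.
The remaining assertions follow, since $y_{+}G\cap y_{-}G=0$.
\end{proof}

\subsection{Log base changes}

\begin{nota-dfn}
Let $X$ be a normal model over $O_{K}$ and $X':=X\otimes O_{K'}$.
For $F\in\{O,I,\Omega\}$, define coherent sheaves on $X'$ by
$$F_{X,K'}^{\geq s}:=\sum_{j\in\Z}\varpi'^{j}\,F_{X}^{\geq s-j/e}\otimes O_{K'}.$$
On an affine open subset meeting $X_{k}$, the filtration $F_{X}$ is given by the norm $v:=\min_{E}v_{E}$.
Since $K$ is complete and discretely valued, each finite dimensional space of sections has an orthogonal basis $(f_{i})$ (\cite[Section 2.4]{BGR}).
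Then $\sum a_{i}f_{i}$, with $a_{i}\in K'$, lies in $F_{X,K'}^{\geq s}$ if and only if $v(a_{i})+v(f_{i})\geq s$ for all $i$.
In particular,
\begin{equation}
\label{grtensor}
\gr F_{X,K'}=\gr F_{X}\otimes_{\gr K}\gr K'.
\end{equation}
We abbreviate $\otimes_{\gr K}\gr K'$ to $\otimes\gr K'$; it is an exact functor.

Write $\cF^{\vee}$ for the dual with values in the relative dualizing sheaf.
If $Y$ is a normal model over $O_{K'}$, we have
\begin{equation}
\label{duals}
(I_{X}^{\geq s})^{\vee}=\Omega_{X}^{>-s-1},\qquad(I_{Y}^{\geq s})^{\vee}=\Omega_{Y}^{>-s-1/e},\qquad(I_{X,K'}^{\geq s})^{\vee}=\Omega_{X,K'}^{>-s-1/e}.
\end{equation}
The first two follow from the definitions.
By the first, $(I_{X,K'}^{\geq s})^{\vee}$ is the intersection of the sheaves $\varpi'^{-j}\Omega_{X}^{>-s-1+j/e}\otimes O_{K'}$.
An element $\sum a_{i}f_{i}$ as above lies in it if and only if $\lfloor v(a_{i})+j/e\rfloor+1-j/e>-s-v(f_{i})$ for all $i$ and $j$.
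The minimum of the left hand side over $j$ is $v(a_{i})+1/e$, which gives the third equality.
\end{nota-dfn}

\begin{prop}
\label{criterion}
Let $X$ be a log regular model, $Z:=X^{\log}\times^{\log}O_{K'}$, and $\nu:Z\to X'$ the natural finite morphism.
\begin{enumerate}
\item
$\nu_{\ast}O_{Z}=O_{X,K'}^{\geq0}$.
\item
$Z$ is log regular if and only if the following hold:
\begin{itemize}
\item[(a)] $\tk(x)\otimes\gr K'$ is reduced for every corner $x$.
\item[(b)] $\gr O_{X,x}\otimes\gr K'$ is regular for every other closed point $x$.
\end{itemize}
\item
In that case, $\nu_{\ast}I_{Z}^{\geq s}=I_{X,K'}^{\geq s}$ for all $s$.
If moreover $X$ is an s.n.c.d.\,model, $\omega_{Z}^{\log}$ is the pull-back of $\omega_{X}^{\log}$.
\end{enumerate}
\end{prop}

\begin{proof}
Work \'etale locally at a closed point $x$, with a sharp chart $P\to A=O_{X,x}$ and $\varpi=u\tau^{d}$.
Use the charts $\N\to P\times u^{\Z}$ and $\N\to\varpi'^{\N}\times u'^{\Z}$, where $u^{\Z}$ and $u'^{\Z}$ are free groups.
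By the definition of saturation, $O_{Z}$ is spanned over $A\otimes O_{K'}$ by the elements $q\varpi'^{j}$ with $q\in P^{\mathrm{gp}}$, $j\in\Z$, and $q^{e}\tau^{dj}\in P$.
By Lemma \ref{local}.1, their images in $A\otimes K'$ span $O_{X,K'}^{\geq0}$.
So assertion 1 amounts to the flatness of $Z$ over $O_{K'}$.

We may check this after the finite free extensions which adjoin $u^{1/d}$ to $A$ and $u'^{1/e}$ to $O_{K'}$, and absorb $u$ and $u'$ in the charts.
We have $\mathrm{Tor}_{1}^{\Z[P]}(\Z[P]/(P\setminus\{1\}),A)=0$ by \cite[(6.1)]{Ka2}, and this survives the extension.
By the local criterion, $A$ is flat over $O_{K}[P]/(\tau^{d}-\varpi)$.
Hence $O_{Z}$ is flat over $O_{K'}\otimes_{\Z[\N]}\Z[Q]$, where $Q$ is the saturated amalgamated sum, and this ring is free over $O_{K'}$.

The ideal of $O_{Z}$ generated by the non-units of the log structure is spanned by the $q\varpi'^{j}$ with $q^{e}\tau^{dj}\neq1$.
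It contains $O_{X,K'}^{>0}$.
By (\ref{grtensor}) and Lemma \ref{local}, the quotient is the degree $0$ part of the ring in (a) or (b).
Each of these rings is a Laurent polynomial ring over its degree $0$ part, which is Artinian in (a).
The dimension condition in the definition of log regularity holds because $Z$ is flat.
The generic fiber is log regular because $D$ is \'etale.
This proves assertion 2.

By Lemma \ref{local}.1 for $X$ and for $Z$, both sides of the first equality in assertion 3 are spanned by the same elements $q\varpi'^{j}$.
Duality and (\ref{duals}) then give $\nu_{\ast}\Omega_{Z}^{\geq0}=\Omega_{X,K'}^{\geq0}$.
If $\sigma$ is a local generator of $\omega_{X}^{\log}$, the right hand side is $O_{X,K'}^{\geq0}\sigma$.
\end{proof}

\begin{cor}
\label{sncdcriterion}
The following are equivalent:
(i) $\cC_{\lreg}^{\log}\times^{\log}O_{K'}$ is log regular.
(ii) $\cC_{\sncd}^{\log}\times^{\log}O_{K'}$ is log regular.
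(iii) On $\cC_{\sncd}$, condition (a) holds, and condition (b) holds outside the links.
\end{cor}

\begin{proof}
The morphism $\cC_{\sncd}^{\log}\to\cC_{\lreg}^{\log}$ is log \'etale, so (i) implies (ii) by \cite[(8.2)]{Ka2}.
The implications (ii)$\Rightarrow$(iii)$\Rightarrow$(i) follow from Proposition \ref{criterion}.2 and the invariance of $\tk(x)$ under log blow-ups.
\end{proof}

\subsection{Contraction of tails}

\begin{lem}
\label{rational}
Let $f:Y\to X$ be a morphism from an n.c.d.\,model to a normal model, both over $O_{K}$, which contracts only links and ends.
Then $Rf_{\ast}I_{Y}^{\geq s}=I_{X}^{\geq s}$ for all $s$.
\end{lem}

\begin{proof}
We have $f_{\ast}I_{Y}^{\geq s}=I_{X}^{\geq s}$ because pull-back preserves the filtration.
For a rational number $s'$ slightly smaller than $s$, the divisor $\Theta:=Y_{k,\red}-\lceil sY_{k}\rceil+s'Y_{k}$ has coefficients in $(0,1)$.
The class $I_{Y}^{\geq s}-K_{Y}-\Theta$ is numerically equivalent to $-\omega_{Y}^{\log}$, which has nonnegative degree on links and ends.
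Apply \ref{vanishing}.1.
\end{proof}

\begin{nota-dfn}
\label{tails}
Start from an end $F_{1}$ of $\cC_{\sncd}$ and follow the adjacent links $F_{2},\ldots,F_{l}$ as far as possible.
We call $F_{1}\cup\cdots\cup F_{l}$ a {\em tail}.
By (\ref{delta}) and hyperbolicity, the next branch $F_{l+1}$ of the boundary is a component, and it is neither a link nor an end.
The curves $F_{1},\ldots,F_{l}$ are projective lines over one field $\kappa$.
By minimality, their self-intersection numbers $-b_{i}$ over $\kappa$ are at most $-2$.
The multiplicities satisfy $m_{i+1}=b_{i}m_{i}-m_{i-1}$ with $m_{0}=0$.
So they are increasing multiples of $m_{1}$, and $m_{l+1}\geq2m_{1}$.

We write $\cC^{\flat}$ for the normal model obtained by contracting all tails, and call their images {\em tail points}.
\end{nota-dfn}

\begin{lem}
\label{tailpoint}
Let $x$ be a tail point and $G:=\gr O_{\cC^{\flat},x}$.
\begin{enumerate}
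\item
Lemma \ref{local}.2 applies at $x$, with $B_{-}\not\subset\cD$.
We have $G/y^{2}G\simeq\tk(x)[y]/(y^{2})$ as $\gr K$-algebras.
\item
If $\tk(x)\otimes\gr K'$ is reduced, then (a) holds at the corners on the tail, and (b) holds on its end.
\item
Near $x$, there is a form whose divisor as a section of $\omega^{\log}_{\cC^{\flat}}$ is a rational multiple of the special fiber.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a horizontal curve $B_{-}$ which meets the special fiber of $\cC_{\sncd}$ only at a $\kappa$-rational point of $F_{1}$ other than its corner, and is transversal to $F_{1}$.
The tail is a chain of projective lines of self-intersection $\leq-2$, with one further transversal branch at a rational point of each extremity.
By \cite[Lemma 1.6 and Theorem 1.15.1]{Nag}, the contraction of such a chain is a rational singularity, which is Zariski log regular for the boundary formed by the two branches.
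Its minimal desingularization is a log blow-up.

We have $d=\gcd(m_{1},m_{2})=m_{1}$, while the values of $v_{F_{l+1}}$ on monomials form the larger group $\frac{1}{m_{l+1}}\Z$.
So the degree of $y$ is not in $\frac{1}{d}\Z$.
The part of $G/y^{2}G$ with degrees in $\frac{1}{d}\Z$ is therefore a $\gr K$-subalgebra which maps isomorphically onto $\tk(x)$.
This proves assertion 1.

The corners on the tail have the algebra $\tk(x)$.
Along $F_{1}$ minus its corner, $\tau$ is an equation of $F_{1}$ and $u$ is constant, so the graded ring there is a polynomial ring in one variable over $\tk(x)$.
If $\tk(x)\otimes\gr K'$ is reduced, it is a product of Laurent polynomial rings over fields.
Assertion 2 follows.

Finally, $\omega^{\log}_{\cC_{\sncd}}(B_{-})$ has degree $0$ on $F_{1},\ldots,F_{l}$.
By \ref{vanishing}.2, it has a generator $\sigma$ near the tail, and $y\sigma$ is as required in assertion 3.
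\end{proof}

\section{Volumes and conductors}
\label{volumesection}
In this section, we prove the inequality of Theorem \ref{main}.2 and describe equality in terms of sheaves.

\subsection{Volumes}

\begin{nota-dfn}
Fix a basis $\beta$ of the line $\det R\Gamma(C,O_{C}(-D))=\det H^{0}\otimes(\det H^{1})^{-1}$.
Let $\cF$ be a torsion-free coherent extension of $O(-D)$ to a model over an extension $L$ of $K$.
Write $\det R\Gamma(\cF)=O_{L}a\beta$ and put $\vol\cF:=-v(a)$.
This number is invariant under extension of scalars.
If $\cF\subset\cF_{1}$, then $\vol\cF_{1}-\vol\cF=\chi(\cF_{1}/\cF)/e_{L/K}$.

Any two n.c.d.\,models are dominated by a third through blow-ups of closed points, whose exceptional curves are links or ends.
So by Lemma \ref{rational},
$$\phi_{K}(s):=\vol I_{X}^{\geq s}$$
is the same for all log regular models $X$ and for $X=\cC^{\flat}$.
Define $\phi_{K'}$ in the same way, and put
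$$\overline{\phi}_{K}:=\int_{-1}^{0}\phi_{K}(s)\,ds,\qquad\overline{\phi}_{K'}:=e\int_{-1/e}^{0}\phi_{K'}(s)\,ds.$$
The jump of $\phi_{K}$ at $\alpha$ is $\chi_{\alpha}:=\chi(\gr^{\alpha}I_{X})$, which depends only on $\alpha$ modulo $\Z$.
Hence
\begin{equation}
\label{mean}
\overline{\phi}_{K}=\phi_{K}(0)+\sum_{0\leq\alpha<1}\alpha\chi_{\alpha}.
\end{equation}
A stable model is log regular, has reduced special fiber, and commutes with base change.
So $\phi_{L}(0)=\overline{\phi}_{L}$ takes one value $\phi_{\infty}$ for the extensions $L$ over which $C^{\log}$ has stable reduction.
\end{nota-dfn}

\begin{lem}
\label{tensorvolume}
Let $X$ be a log regular model or $\cC^{\flat}$.
Then
$$\vol I_{X,K'}^{\geq0}=\phi_{K}(0)+\sum_{0\leq\alpha<1}\frac{\lfloor e\alpha\rfloor}{e}\chi_{\alpha},\qquad e\int_{-1/e}^{0}\vol I_{X,K'}^{\geq s}\,ds=\overline{\phi}_{K}.$$
In particular, if $X^{\log}\times^{\log}O_{K'}$ is log regular for some log regular model $X$, the first number is $\phi_{K'}(0)$, and $\overline{\phi}_{K'}=\overline{\phi}_{K}$.
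\end{lem}

\begin{proof}
Filter $I_{X,K'}^{\geq0}$ by its intersections with $\varpi'^{-j}I_{X}^{\geq0}\otimes O_{K'}$ for $0\leq j<e$.
Orthogonal bases show that the $j$-th quotient is $(I_{X}^{\geq j/e}/I_{X}^{\geq1})\otimes k'$ for $j\geq1$.
This gives the first formula.
By (\ref{grtensor}), $\gr^{\gamma}I_{X,K'}$ is the sum of the sheaves $\gr^{\alpha}I_{X}\otimes k'$ with $0\leq\alpha<1$ and $\alpha\equiv\gamma$ modulo $\frac{1}{e}\Z$.
As in (\ref{mean}), the average therefore exceeds $\vol I_{X,K'}^{\geq0}$ by $\sum(\alpha-\lfloor e\alpha\rfloor/e)\chi_{\alpha}$.
This gives the second formula.
The last assertion follows from Proposition \ref{criterion}.3.
\end{proof}

\subsection{Comparison with N\'eron models}
We use Raynaud's rigidified Picard functor.
Its relation to N\'eron models of generalized Jacobians is studied in \cite{JRS}; we prove the small part that we need, for an arbitrary residue field.

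\begin{lem}
\label{Lie}
Suppose $D\neq\emptyset$.
Let $X$ be an s.n.c.d.\,model and $\cJ_{D}$ the N\'eron lft-model of $J_{D}$.
Then $\Lie\cJ_{D}=H^{1}(X,O_{X}(-\cD))$.
\end{lem}

\begin{proof}
First, $H^{0}(X_{k},O(-\cD))=0$.
Indeed, the annihilator of a nonzero section defines a divisor $0<W\leq X_{k}$, and the section gives an injection $O_{W}\to O_{W}(-\cD-(X_{k}-W))$.
Then $0\geq W^{2}\geq\cD\cdot W\geq0$.
So $W$ is a rational multiple of $X_{k}$, which contradicts $\cD\cdot W=0$.

Thus $\cD$ is a rigidificator.
Line bundles of total degree $0$ with a trivialization along $\cD$ are represented by a smooth algebraic group space $\cP$ (\cite[8.3/3 and 8.4/2]{BLR}).
Its generic fiber is $J_{D}$, and $\Lie\cP=H^{1}(X,O_{X}(-\cD))$.
The N\'eron mapping property gives a homomorphism $\theta:\cP\to\cJ_{D}$.

Let $R_{1}$ be the local ring of $\cJ_{D}$ at the generic point of $\cJ_{D,k}^{0}$.
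The generic point of $J_{D}$ is a rigidified line bundle, and the line bundle extends to the regular scheme $X\otimes R_{1}$.
Each component of $\cD$ remains the spectrum of a discrete valuation ring over $R_{1}$, with the same uniformizer.
So the trivialization also extends, after multiplication by an element of $H^{0}(D,O_{D})^{\ast}$, that is, after a translation by a point of $J_{D}(K)$.
Hence $\theta$ has a section over the local ring at a generic point of $\cJ_{D,k}$.
The differential of $\theta_{k}$ is then surjective at one point, and so at the origin.
Thus $\Lie\theta$ is an isomorphism.
\end{proof}

\begin{prop}
\label{conductor}
We have $c(C^{\log})=\phi_{K}(0)-\phi_{\infty}$ and $w(C^{\log})=\overline{\phi}_{K}-\phi_{\infty}$.
Likewise, $c(C'^{\log})=e(\phi_{K'}(0)-\phi_{\infty})$ and $w(C'^{\log})=e(\overline{\phi}_{K'}-\phi_{\infty})$.
Under (J), these are the corresponding invariants of $J_{D}$ and $J_{D,K'}$.
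\end{prop}

\begin{proof}
Let $X$ be an s.n.c.d.\,model of $(C,D+\Sigma)$ and $\overline{\Sigma}$ the closure of $\Sigma$.
We have an exact sequence
$$0\to O_{X}(-\cD-\overline{\Sigma})\to O_{X}(-\cD)\to O_{\overline{\Sigma}}\to0,$$
and $H^{0}(O_{\overline{\Sigma}})$ is the Lie algebra of the N\'eron model of $\Res_{\Sigma/K}\Gm$.
Applying this and Lemma \ref{Lie} over $K$ and over a large finite extension, we obtain the formula for $c$.
Since $\gr K(n)$ is \'etale over $\gr K$, Proposition \ref{criterion} and Lemma \ref{tensorvolume} give
\begin{equation}
\label{tame}
\phi_{K(n)}(0)=\phi_{K}(0)+\sum_{0\leq\alpha<1}\frac{\lfloor n\alpha\rfloor}{n}\chi_{\alpha}.
\end{equation}
This tends to $\overline{\phi}_{K}$, which gives the formula for $w$.
The factor $e$ over $K'$ comes from our normalization of $v$.

Each alternative in (J) passes to $K'$ and to tame extensions, so it remains to show $c(C^{\log})=c(J_{D})$.
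For $D\neq\emptyset$, this is Lemma \ref{Lie}.
For perfect $k$, the conductor $c$ is additive on exact sequences of semi-abelian varieties whose kernel is a torus (\cite[Theorem 1.1(i)]{OS}; see also \cite[Theorem 3.1]{LLR}).
The assertion follows, since $J_{\Sigma}$ is an extension of $J$ by $(\Res_{\Sigma/K}\Gm)/\Gm$.

In the remaining case, $D=\emptyset$, and we can take for $\Sigma$ a closed point whose degree $n$ is invertible in $k$.
The $n$-th multiple of the generic point of $J$ is represented by a line bundle, so it lifts to $J_{\Sigma}$.
Multiplication by $n$ is \'etale on the N\'eron model $\cJ$ of $J$.
As in the proof of Lemma \ref{Lie}, it follows that $\Lie\cJ_{\Sigma}\to\Lie\cJ$ is surjective.
Hence $\Lie\cJ$ is the image of $H^{1}(X,O_{X})$ in $H^{1}(C,O_{C})$.
Finally, a regular model of a curve with a divisor of degree invertible in $k$ is cohomologically flat (\cite[Th\'eor\`eme 7.2.1]{R}), so $H^{1}(X,O_{X})$ is torsion-free.
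\end{proof}

\subsection{A negativity property}
For a normal model $X$, put
$$\cA_{X}:=\gr O_{X}/(\varpi-1),\qquad\cM_{X}:=\gr I_{X}/(\varpi-1)\simeq\bigoplus_{0\leq\alpha<1}\gr^{\alpha}I_{X}.$$
Then $\cM_{X}$ is a pure sheaf on the projective curve $\Spec\cA_{X}$, which is finite over $X_{k,\red}$.
This curve may be non-reduced if $p$ divides a multiplicity.

\begin{prop}
\label{negativity}
Let $X=\cC^{\flat}$, and let $k_{1}/k$ be any field extension.
Every nonzero coherent $\cA_{X}\otimes k_{1}$-submodule of $\cM_{X}\otimes k_{1}$ has negative Euler characteristic.
\end{prop}

\begin{proof}
Polarize $\Spec\cA_{X}$ by an ample line bundle from $X_{k,\red}$, and let $\cN\subset\cM_{X}$ be as in \ref{HNfacts}.
It suffices to show $\chi(\cN)<0$.

The sheaves $\cA_{X}$ and $\cM_{X}$ are graded by $\frac{1}{N}\Z/\Z$ for some $N$.
So the group scheme $\mu_{N}$ acts on the Quot scheme of $\cA_{X}$-submodules of $\cM_{X}$ having the Hilbert polynomial of $\cN$.
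By \ref{HNfacts}, this scheme has the single geometric point $\cN$, and its tangent space $\Hom(\cN,\cM_{X}/\cN)$ is zero.
Hence it is $\Spec k$.
Thus $\cN$ is stable under $\mu_{N}$, that is, graded, even if $p$ divides $N$.

At a generic point of $X_{k}$, we have $\cM_{X}=\cA_{X}$, and nonzero homogeneous elements are units.
Since $\cM_{X}/\cN$ is pure or zero, $\cN$ consists of all sections supported on some nonempty union of components.
Let $W\subset\cC_{\sncd}$ be the union of their strict transforms and of the tails attached to them.
Write $\cM_{W}$ for the subsheaf of $\cM_{\cC_{\sncd}}$ of sections supported on $W$.
By Lemma \ref{rational}, $\chi(\cN)=\chi(\cM_{W})$.

Let $E$ be a component of $\cC_{\sncd}$ of multiplicity $m$.
For a corner $x$ of $E$, let $m_{x}$ be the multiplicity of the other branch, so that $m_{x}=0$ for $x\in\cD$, and put $d_{x}:=\gcd(m,m_{x})$.
Then
$$\cM_{E}=\bigoplus_{i=0}^{m-1}O_{E}(-iE)\Bigl(-\sum_{x}(\lfloor im_{x}/m\rfloor+1)\,x\Bigr).$$
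We have $mE^{2}=-\sum_{x}m_{x}[k(x):k]$, and the fractional parts of the numbers $im_{x}/m$ add up to $(m-d_{x})/2$.
Hence
$$\chi(\cM_{E})=-\frac{1}{2}m\delta_{E}-\frac{1}{2}\sum_{x}d_{x}[k(x):k].$$
By Lemma \ref{local}.3, $\cM_{W}/\bigoplus_{E\subset W}\cM_{E}$ is supported at the nodes both of whose branches lie in $W$, and has dimension $d_{x}[k(x):k]$ at such a node.
Therefore
\begin{equation}
\label{chiW}
-2\chi(\cM_{W})=\sum_{E\subset W}m_{E}\delta_{E}+\sum_{x\in\partial W}d_{x}[k(x):k],
\end{equation}
where $\partial W$ is the set of corners with exactly one branch in $W$.

If $W$ is the whole fiber, this is positive by (\ref{delta}).
Otherwise $\partial W\neq\emptyset$, and it suffices to see that the first sum is nonnegative.
Let $E\subset W$ be a component not in a tail, of arithmetic genus $g_{E}$ over $k(E)$.
Let $n_{1}$ (resp.\,$n_{0}$) be the total degree over $k(E)$ of its corners lying (resp.\,not lying) on tails.
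We have $n_{0}\geq1$, since the fiber is connected and larger than $W$.
The end of a tail attached to $E$ has multiplicity at most $m_{E}/2$.
So $E$ and its tails contribute at least
$$m_{E}[k(E):k]\,(2g_{E}-2+n_{0}+n_{1}/2).$$
If this were negative, we would have $g_{E}=0$, $n_{0}=1$, and $n_{1}\leq1$.
Then $E$ would be an end, or a link adjacent to a tail, contrary to the choice of $E$.
\end{proof}

\subsection{The inequality}
Put $X:=\cC^{\flat}$ and $X':=X\otimes O_{K'}$.
Choose an s.n.c.d.\,model $Y$ of $C'^{\log}$ with a morphism $f:Y\to X'$.
We abbreviate
$$\cT^{s}:=I_{X,K'}^{\geq s}\ \subset\ \cS^{s}:=f_{\ast}I_{Y}^{\geq s}.$$

\begin{prop}
\label{inequality}
We have $w(C'^{\log})\leq e\,w(C^{\log})$, with equality if and only if $Rf_{\ast}I_{Y}^{\geq s}=\cT^{s}$ for all $s$.
Equality holds if $\cC_{\lreg}^{\log}\times^{\log}O_{K'}$ is log regular.
\end{prop}

\begin{proof}
The last assertion follows from Lemma \ref{tensorvolume} and Proposition \ref{conductor}.
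Since $R^{1}f_{\ast}I_{Y}^{\geq s}$ has finite support, the same two results give
\begin{equation}
\label{defect}
w(C^{\log})-\frac{1}{e}w(C'^{\log})=\int_{-1/e}^{0}\Bigl(\length_{O_{K'}}R^{1}f_{\ast}I_{Y}^{\geq s}-\chi(\cS^{s}/\cT^{s})\Bigr)ds.
\end{equation}

For $t>0$, let $\cN_{t}^{\alpha}$ be the image of $\cT^{\alpha}\cap\cS^{\alpha+t}$ in $\gr^{\alpha}I_{X,K'}$.
Then $\cN_{t}:=\bigoplus_{\alpha}\cN_{t}^{\alpha}$ is a graded module over $\gr O_{X}\otimes\gr K'$.
It decreases with $t$ and vanishes for large $t$.
The filtration $\cT^{\bullet}$ induces a finite filtration of $\cS^{s}/\cT^{s}$ with quotients $\cN_{s-\alpha}^{\alpha}$, for $\alpha<s$.
Substituting $t=s-\alpha$, we obtain
\begin{equation}
\label{layers}
\int_{-1/e}^{0}\chi(\cS^{s}/\cT^{s})\,ds=\int_{0}^{\infty}\sum_{\alpha\in\R/\frac{1}{e}\Z}\chi(\cN_{t}^{\alpha})\,dt.
\end{equation}

Let $k_{1}$ be an algebraic closure of $k'$.
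Choose a $k'$-homomorphism $\gr K'=k'[\varpi'^{\pm1}]\to k_{1}$ sending $\varpi$ to $1$.
Graded $\gr K'$-modules are free.
So by (\ref{grtensor}), $\cN_{t}\otimes_{\gr K'}k_{1}$ is an $\cA_{X}\otimes k_{1}$-submodule of $\cM_{X}\otimes k_{1}$.
Its Euler characteristic is the integrand on the right of (\ref{layers}), which is therefore negative whenever $\cN_{t}\neq0$, by Proposition \ref{negativity}.

If $\cS^{s}\neq\cT^{s}$ for some $s$, then $\cN_{t}\neq0$ for all small $t$.
Hence (\ref{layers}) is at most $0$, and it vanishes only if $\cS^{s}=\cT^{s}$ for all $s$.
The first term in (\ref{defect}) is a nonnegative, periodic, left continuous step function of $s$.
This proves the proposition.
\end{proof}

By Lemma \ref{tailpoint}.3, $\omega_{X}^{\log}$ is $\Q$-Cartier.
Its pull-back to $Y$ and $\omega_{Y}^{\log}$ both extend $\omega_{C_{K'}}(D_{K'})$, so they differ by a vertical $\Q$-divisor.

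\begin{dfn}
\label{lcdfn}
We say that {\em the base change to $O_{K'}$ is log canonical} if $\omega_{Y}^{\log}-f^{\ast}\omega_{X}^{\log}$ is effective.
By the next proposition, this does not depend on $Y$.
\end{dfn}

\begin{prop}
\label{lc}
We have $w(C'^{\log})=e\,w(C^{\log})$ if and only if the base change to $O_{K'}$ is log canonical.
\end{prop}

\begin{proof}
The sheaf $\cS^{s}$ is Cohen-Macaulay, being the direct image of the divisorial sheaf $I^{\geq s}$ of the normalization of $X'$.
So is $\cT^{s}$, since $\cT^{s}/\varpi'\cT^{s}$ is pure by (\ref{grtensor}).
For rational $s$, we have $R^{1}f_{\ast}(I_{Y}^{\geq s})^{\vee}=0$ by \ref{vanishing}.1 with $\Theta=\lceil s\dv\varpi\rceil-s\dv\varpi$, and rational $s$ give all steps of the filtration.
Grothendieck duality now gives an exact sequence
$$0\to f_{\ast}(I_{Y}^{\geq s})^{\vee}\to(\cS^{s})^{\vee}\to\mathcal{E}xt^{2}(R^{1}f_{\ast}I_{Y}^{\geq s},\omega_{X'/O_{K'}})\to0.$$
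Also $(\cS^{s})^{\vee}\subset(\cT^{s})^{\vee}$, with equality only if $\cS^{s}=\cT^{s}$.
By (\ref{duals}), the condition of Proposition \ref{inequality} is therefore equivalent to the inclusions $\Omega_{X,K'}^{>s}\subset f_{\ast}\Omega_{Y}^{>s}$ for all $s$.

Locally on $X$, choose a form $\sigma$ with divisor $aX_{k}$, where $a\in\Q$.
Then $\Omega_{X,K'}^{>s}=O_{X,K'}^{>s-a}\sigma$.
So the inclusions say that $v_{F}(\sigma)\geq a$ for all components $F$ of $Y$ over this open set, which is Definition \ref{lcdfn}.
\end{proof}

\section{Base change of models}
\label{basechangesection}
In this section, we finish the proofs of Theorems \ref{main} and \ref{relativeDM} and examine their hypotheses.

\subsection{Log regularity}
Recall from \cite{Sw} that a ring is {\em seminormal} if, whenever $a^{3}=b^{2}$, there is a unique $z$ with $a=z^{2}$ and $b=z^{3}$.
Such a ring is reduced, and normal rings are seminormal.
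The property is preserved by localization, limits, and filtered colimits; in particular it passes from the stalks of a sheaf to its sections.

\begin{prop}
\label{regularity}
Suppose that $p\neq2$ and $w(C'^{\log})=e\,w(C^{\log})$.
Then $\cC_{\lreg}^{\log}\times^{\log}O_{K'}$ is log regular.
\end{prop}

\begin{proof}
We keep $f:Y\to X'$ as above and verify condition (iii) of Corollary \ref{sncdcriterion}.
Let $x$ be a closed point of $X=\cC^{\flat}$.
Put $G:=\gr O_{X,x}$, $G':=G\otimes\gr K'$, and
$$\Lambda:=\varinjlim_{U\ni x}\Gamma(f^{-1}(U\otimes O_{K'}),\gr O_{Y}).$$
By Lemma \ref{local}, the stalks of $\gr O_{Y}$ are seminormal and $\gr I_{Y}$ is a radical ideal.
So $\Lambda$ is seminormal, and $\gr I_{Y}$ defines a radical ideal of $\Lambda$.
By Proposition \ref{inequality} and (\ref{grtensor}), the homomorphism $G'\to\Lambda$ maps $\gr I_{X,x}\otimes\gr K'$ isomorphically onto this ideal.

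First, suppose $x\in\cD$.
Then $G'\to\Lambda$ is injective on $yG'$, and $y$ is a nonzerodivisor, so the homomorphism is injective.
Hence $yG'$ is a radical ideal of $G'$, which is (a).
In all other cases, $G'=\Lambda$ is seminormal.

Next, suppose that $x$ is a node.
Then $G'$ is the fiber product of the rings $G'_{\pm}:=G_{\pm}\otimes\gr K'$ over $\tk(x)\otimes\gr K'$.
The rings $G'_{\pm}$ are reduced, being quotients of a reduced ring by annihilators.
Let $a\in\tk(x)\otimes\gr K'$ satisfy $a^{2}=0$, and lift it to $a_{+}\in G'_{+}$.
The square and the cube of $(a_{+},0)\in G'_{+}\times G'_{-}$ lie in $G'$.
So $(a_{+},0)\in G'$ and $a=0$, which is (a).

In the remaining cases, $G$ is a regular domain essentially of finite type over $k$, and
$$G'=(G\otimes_{k}k')[T]/(u'T^{e}-\varpi),$$
where $\varpi$ is a unit of $G$.
So $G'$ is Gorenstein.
The ring $G\otimes_{k}k'$ is geometrically unibranch (\cite[6.15.6]{EGA}).
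Adjoining an $e$-th root of a unit is an \'etale extension followed by a finite universal homeomorphism, so $G'$ is geometrically unibranch too.

Suppose that the localization $A$ of $G'$ at a prime of height $1$ is not normal.
Its normalization $\widetilde{A}$ is local and finite over $A$, with purely inseparable residue extension.
By seminormality, the conductor is a radical ideal of $\widetilde{A}$, so it is the maximal ideal of both rings.
Since $A$ is Gorenstein, $\length_{A}\widetilde{A}/A$ equals the colength of the conductor in $A$, which is $1$.
So the residue extension is inseparable of degree $2$, contradicting $p\neq2$.
Thus $G'$ is regular in codimension $\leq1$.

If $x$ is not a tail point, $G'$ is a Laurent polynomial ring over a ring of dimension $1$, and (b) follows.
If $x$ is a tail point, Lemma \ref{tailpoint}.1 gives
$$G'/y^{2}G'\simeq(\tk(x)\otimes\gr K')[y]/(y^{2}).$$
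At each minimal prime, the left hand side is a quotient of a discrete valuation ring, so its maximal ideal is principal.
This forces the corresponding localization of $\tk(x)\otimes\gr K'$ to be a field.
As $\tk(x)\otimes\gr K'$ is Cohen-Macaulay, it is reduced, and we conclude by Lemma \ref{tailpoint}.2.
\end{proof}

For perfect residue fields, the criterion becomes explicit.

\begin{cor}
Suppose that $k$ and $k'$ are perfect.
Then $\cC_{\lreg}^{\log}\times^{\log}O_{K'}$ is log regular if and only if $p\nmid e$ or $C^{\log}$ has log smooth reduction.
In all other cases with $p\neq2$, we have $w(J_{D,K'})<e\,w(J_{D})$.
\end{cor}

\begin{proof}
If $p\nmid e$, the homomorphism $\gr K\to\gr K'$ is regular, so (a) and (b) hold.
If $C^{\log}$ has log smooth reduction, $\cC_{\lreg}^{\log}$ is log smooth by \cite[Theorem 0.2.2]{Nag}.

Conversely, suppose that $p\mid e$ and that (a) and (b) hold on $\cC_{\sncd}$.
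At a corner, (a) says $p\nmid d$, which gives log smoothness by \cite[Lemma 3.4]{Nag}.
At another closed point $x\in E$, write $\varpi=ut^{m}$.
By the Jacobian criterion, (b) gives $p\nmid m$ or $d(u|_{E})(x)\neq0$.
In the first case, we may assume $u=1$ \'etale locally, and the model is smooth over $O_{K}[t]/(t^{m}-\varpi)$.
In the second, it is \'etale over $O_{K}[t,u^{\pm1}]/(ut^{m}-\varpi)$.
Both are log smooth by \cite[(3.5)]{Ka1}.
The last assertion follows from Propositions \ref{conductor}, \ref{inequality}, and \ref{regularity}.
\end{proof}

\subsection{Minimality}

\begin{prop}
\label{ends}
Suppose that $Z:=\cC_{\lreg}^{\log}\times^{\log}O_{K'}$ is log regular.
Then $Z\simeq\cC'^{\log}_{\lreg}$ if and only if (End) holds.
\end{prop}

\begin{proof}
Let $E'$ be a component of $Z$ above a component $E$ of $\cC_{\lreg}$.
Regard $E$ as a component of $\cC_{\sncd}$, and $E'$ as one of the minimal desingularization of $\cC_{\sncd}^{\log}\times^{\log}O_{K'}$.
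On this desingularization, $\omega^{\log}$ is the pull-back of $\omega^{\log}_{\cC_{\sncd}}$.
Indeed, by Proposition \ref{criterion}.3 the difference is supported on the exceptional links, and it has degree $0$ on each of them.
So $\delta_{E'}$ and $\delta_{E}$ have the same sign.
In particular, $E'$ is an end if and only if $E$ is.

We claim that $E'$ is not a link.
Otherwise $\delta_{E}=0$.
Since $E$ is not a link, it has arithmetic genus $0$ and one corner $x$, so that $E\setminus\{x\}$ is geometrically an affine line up to nilpotents.
By the proof of Proposition \ref{criterion}, the reduced fiber of $Z$ above $(E\setminus\{x\})_{k'}$ is locally obtained by extracting a $\gcd(e,m_{E})$-th root of a unit.
The part of this covering of degree prime to $p$ is \'etale and cyclic, hence split.
So $E'$ is generically purely inseparable over $(E_{k'})_{\red}$, and has only one corner.
This is a contradiction.

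The links of the minimal desingularization $\widetilde{Z}$ of $Z$ are therefore exactly its exceptional curves, and none of them is of the first kind.
By \ref{models}, $Z\simeq\cC'^{\log}_{\lreg}$ if and only if no end of $\widetilde{Z}$ is of the first kind.

Let $F$ be an end of a log regular model.
The other branch $E$ at its corner $x$ is vertical by (\ref{delta}).
In the minimal desingularization, $m_{F}$ divides the multiplicity of the neighbor of $F$, so $d=m_{F}$ at $x$.
Describe divisors by the pairs $(\ord\tau,\ord y)$, and choose $y$ so that $F=(1,0)$ and $E=(n,-a)$ with $n,a>0$.
Then $m_{E}=nm_{F}$, and $F\cdot E=1/a$ over $k(F)$.
Hence
$$b_{F}=\frac{n}{a}=\frac{v_{F}(\tau)}{v_{F}(y)-v_{E}(y)}.$$
The ray next to $F$ in the coarsest nonsingular subdivision is spanned by $(\lceil b_{F}\rceil,-1)$.
So $F$ has self-intersection $-\lceil b_{F}\rceil$ in the minimal desingularization, and it is of the first kind there if and only if $b_{F}\leq1$.

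Now let $F'$ be an end of $Z$ above an end $F$ of $\cC_{\lreg}$.
At its corner, the group of monomials has a basis $\tau',y$ with $v_{F'}(\tau')=1/\lcm(e,m_{F})$, and the two valuations of $y$ are unchanged.
Thus $b_{F'}=b_{F}\gcd(e,m_{F})/e$, and $b_{F'}>1$ is the inequality in (End).
\end{proof}

\begin{sub}[Proofs of Theorem \ref{main} and Corollary \ref{maincor}]
\label{corproof}
Propositions \ref{inequality}, \ref{lc}, \ref{regularity}, and \ref{ends} prove Theorem \ref{main}.
Corollary \ref{maincor}.1 follows by Proposition \ref{conductor}.

The identity component of the N\'eron model of a semi-abelian variety $B$ commutes with $K'/K$ if and only if the base change homomorphism is an isomorphism on Lie algebras, since a separated \'etale birational morphism is an open immersion.
This is equivalent to $c(B_{K'})=e\,c(B)$.
So for $e=1$, the condition in Corollary \ref{maincor}.2 says $\phi_{K'(n)}(0)=\phi_{K(n)}(0)$ for all $n$.
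It implies $\overline{\phi}_{K'}=\overline{\phi}_{K}$ by passage to the limit.
Conversely, if $\overline{\phi}_{K'}=\overline{\phi}_{K}$, then $\phi_{K'}=\phi_{K}$ by Proposition \ref{inequality}, and we apply (\ref{tame}).
\end{sub}

\subsection{Canonical models}
\label{cansubsection}
In this subsection, we prove Theorem \ref{relativeDM}.
Blowing up a closed point of a regular model with regular $\cD$ adds a nonnegative multiple of the exceptional curve to the pull-back of $K_{X}+\cD$.
So the graded ring defining $\cC_{\can}$ does not depend on the model.

Start with an s.n.c.d.\,model $X$.
If $(K_{X}+\cD)\cdot E<0$, then $E$ is not the whole fiber by hyperbolicity, so it is an exceptional curve of the first kind.
Moreover $\cD\cdot E<[k(E):k]$, so $E$ is disjoint from $\cD$.
Contracting such curves, we reach a regular model $X$ such that $\cD$ is regular, $\cL:=\omega_{X/O_{K}}(\cD)$ is nef, and $\vol O_{X}(-\cD)=\phi_{K}(0)$.

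Let $\pi$ be the contraction of the components on which $\cL$ has degree $0$.
By \ref{vanishing}.1, $R^{1}\pi_{\ast}O_{X}=R^{1}\pi_{\ast}O_{X}(-\cD)=0$.
By \ref{vanishing}.2, $\cL$ descends to an ample line bundle.
So the target of $\pi$ is $\cC_{\can}$, and $\phi_{K}(0)$ is the volume of the ideal of the closure of $D$ in $\cC_{\can}$.

\begin{proof}[Proof of Theorem \ref{relativeDM}]
If $\cC_{\can}\otimes O_{K'}\simeq\cC'_{\can}$, the last remark gives $\phi_{K'}(0)=\phi_{K}(0)$.

In general, the maximal destabilizing subsheaf of $O_{X_{k}}(-\cD)$ has a pure or zero quotient.
So it is $O_{W}(-\cD-(X_{k}-W))$ for a divisor $0<W\leq X_{k}$.
By adjunction, its Euler characteristic is
$$\tfrac{1}{2}\bigl(W^{2}-\cL\cdot W-\cD\cdot W\bigr).$$
This is negative: either $W^{2}<0$, or $W$ is a multiple of $X_{k}$ and $\cL\cdot W>0$.
By \ref{HNfacts}, every nonzero coherent subsheaf of $O_{X_{k}}(-\cD)\otimes k'$ has $\chi<0$.

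Let $f:Y\to X':=X\otimes O_{K'}$ be a morphism from an s.n.c.d.\,model.
Put $\cF:=O_{X}(-\cD)\otimes O_{K'}$ and $\cS:=f_{\ast}O_{Y}(-\cD_{Y})$.
Then
$$e\,c(C^{\log})-c(C'^{\log})=\length_{O_{K'}}R^{1}f_{\ast}O_{Y}(-\cD_{Y})-\chi(\cS/\cF).$$
The successive quotients of the sheaves $\cS\cap\varpi'^{-j}\cF$ embed in $\cF/\varpi'\cF$.
So $\chi(\cS/\cF)<0$ unless $\cS=\cF$.
This proves the inequality, and shows that equality implies $Rf_{\ast}O_{Y}(-\cD_{Y})=\cF$.

In that case, the invertible sheaf $\cF$ is an $f_{\ast}O_{Y}$-module, so $X'$ is normal.
Duality gives $f_{\ast}\omega_{Y/O_{K'}}(\cD_{Y})=\cL\otimes O_{K'}$.
Hence $\omega_{Y/O_{K'}}(\cD_{Y})$ is the pull-back of $\cL$ twisted by an effective exceptional divisor.
The graded ring defining $\cC'_{\can}$ is therefore the scalar extension of the one defining $\cC_{\can}$.

The assertion on N\'eron models follows from Proposition \ref{conductor} and \ref{corproof}.
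\end{proof}

\subsection{Examples}

\begin{exam}[Theorem \ref{main}.2 for $p=2$]
\label{exampletwo}
Let $k$ have characteristic $2$, and let $a,b\in k$ satisfy $[k(\sqrt{a},\sqrt{b}):k]=4$.
Over $K=k((\varpi))$, consider the elliptic curve
$$y^{2}+\varpi xy=x^{3}+ax^{2}+b,$$
with $D$ the origin.
The special fiber of this Weierstrass model is regular: at its only non-smooth point, $x$ generates the maximal ideal.
So the model is $\cC_{\lreg}$, and it is not log smooth.
The fiber stays regular over $k(\sqrt{a})$.
Hence $\cC_{\lreg}^{\log}$ commutes with the extension to $k(\sqrt{a})((\varpi))$, although the curve is wild and the residue extension is inseparable.

Now let $K'=k(\sqrt{b})((\varpi))$.
The special fiber becomes $y^{2}=x^{3}+ax^{2}$, so (b) fails and the base change is not log regular.
Since $a$ is not a square in $k'$, no Weierstrass change of coordinates turns this fiber into $y^{2}=x^{3}$.
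So the equation is minimal over every $K(n)$ and $K'(n)$, and its smooth locus is the identity component of the N\'eron model over each of these fields.
Therefore $w(J_{K'})=w(J)$.
\end{exam}

\begin{exam}[Theorem \ref{relativeDM} without (J)]
\label{exampleJ}
We construct a curve of genus $3$ with $D=\emptyset$, and an extension with $e=1$, such that
$$c(J)=c(J_{K'})=4,\qquad c(C^{\log})=5,\qquad c(C'^{\log})=4.$$
Thus the identity component of the N\'eron model commutes with the extension, while the canonical model does not.
The construction exploits the failure of the usual formulas for conductors of tori over imperfect residue fields, which was observed in \cite{OS}.

Let $k$ have characteristic $2$, and take $a\in k\setminus k^{2}$.
Put $K=k((\varpi))$ and $K'=\overline{k}((\varpi))$.
Let $L_{i}=K(t_{i})$, where $t_{i}^{2}+t_{i}$ equals $\varpi^{-3}$, $a\varpi^{-3}$, and $(1+a)\varpi^{-3}$ for $i=1,2,3$.
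Their compositum $L$ has Galois group $\Delta=\{1,\sigma_{1},\sigma_{2},\sigma_{3}\}$, where $\sigma_{i}$ fixes $L_{i}$.
The element $\varpi^{2}t_{i}$ satisfies an Eisenstein equation, which shows that the discriminant of $L_{i}$ has valuation $4$, over both $K$ and $K'$.
The element $z=t_{2}/t_{1}$ satisfies $z^{2}+z/t_{1}=a(1+1/t_{1})$, an equation with irreducible reduction.
So $O_{L}=O_{L_{1}}[z]$, the different of $L/K$ has valuation $2+3/2$, and the discriminant has valuation $14$.
For $LK'/K'$ the valuation is $12$, by the conductor-discriminant formula.

Let $\Gamma$ be the trivalent graph obtained by joining two vertices by two edges, and attaching to each of these vertices a bridge which ends in a loop.
Let $\sigma_{1}$ exchange the two parallel edges and fix everything else.
Let $\sigma_{2}$ exchange the two halves of $\Gamma$, reversing each parallel edge.
Then $\Delta$ acts on the stable curve of genus $3$ made of three-pointed projective lines with dual graph $\Gamma$.
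Let $C_{0}$ be the twist of this curve by $L/K$.

The tricanonical Hilbert scheme is smooth, and smooth curves are dense in its fibers (\cite[Section 1]{DM}).
So it has a $K$-point $C$, close to $C_{0}$, which is a smooth curve.
The stable model of $C_{0}$ over $O_{L}$ defines a $\Delta$-stable lattice of tricanonical forms.
If $C$ is close enough, its closure in the projective space of this lattice has the same special fiber, with the same action of $\Delta$.
Choose $\Sigma\simeq\Spec L$ specializing to four distinct smooth points of that fiber.

Over $O_{L}$, the identity components of the N\'eron models of $J$ and $J_{\Sigma}$ have toric special fibers.
Let $T$ and $T_{\Sigma}$ be the $K$-tori with the same character groups.
By the rigidity of tori, the formal completions over $O_{L}$ for $J$ and $T$ (resp.\,$J_{\Sigma}$ and $T_{\Sigma}$) are $\Delta$-equivariantly isomorphic.
The identity component over $O_{K}$ is recovered by Weil restriction, taking invariants, and group smoothening (\cite[7.2/4 and 10.1/4]{BLR}), and these operations are compatible with formal completion.
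So $c(J)=c(T)$ and $c(J_{\Sigma})=c(T_{\Sigma})$ (cf.\,\cite[Theorem 2.3]{BX}).
The same holds over $K'$.

For a finite \'etale algebra $M$, write $c(M):=c(\Res_{M/K}\Gm)$.
This is half the valuation of the discriminant.
Moreover, $c$ is additive on an exact sequence of tori whose kernel is of the form $\Res_{M/K}\Gm$.
Indeed, by Hilbert's Theorem 90 and the argument of Lemma \ref{Lie}, the second homomorphism of N\'eron models is smooth, so its kernel is the first N\'eron model.

The character group of $T$ is $H_{1}(\Gamma,\Z)$, so $T=\Res_{L_{1}/K}\Gm\times(\Res_{L_{3}/K}\Gm)/\Gm$.
Hence $c(J)=c(J_{K'})=2+2$.
Next, subdivide the two parallel edges at their midpoints.
The resulting sets of edges and vertices are
$$\mathsf{E}=\Delta\sqcup\Delta/\langle\sigma_{1}\rangle\sqcup\Delta/\langle\sigma_{1}\rangle,\qquad\mathsf{V}=\Delta/\langle\sigma_{2}\rangle\sqcup\Delta/\langle\sigma_{1}\rangle\sqcup\Delta/\langle\sigma_{1}\rangle,$$
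and there is a $\Delta$-invariant orientation.
The character group of $T_{\Sigma}$ is the kernel of the surjective boundary map $\Z^{\mathsf{E}}\oplus\Z^{\Sigma(L)}\to\Z^{\mathsf{V}}$.
By additivity,
$$c(C^{\log})=c(T_{\Sigma})-c(L)=c(L)-c(L_{2})=7-2=5.$$
Over $K'$, the same computation gives $6-2=4$.
\end{exam}

\end{document}
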